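\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CK}{\mathrm{C}(K)}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\dm}{\,\mathrm{d}\mu}

\title{Weighted Koopman operators without invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a weighted Koopman operator with a continuous nonnegative weight over an infinite minimal system. We show that it has no eigenvalue if and only if, on the completion of $\CK$ in some weighted supremum norm, it has no nontrivial closed invariant subspace. This applies to Bishop's operator for every irrational angle. We also show that a measure-preserving system is ergodic if and only if it carries an invertible cocycle with fiber $c_0$ whose weighted Koopman operator on $\Lp^p$ has no nontrivial closed invariant subspace.
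\end{abstract}

\maketitle

\section{Introduction}

Kreidler and Siewert \cite{KS} identified dynamics on topological and measurable Banach bundles with \emph{weighted Koopman operators} on AM-modules and on certain AL-modules. Their aim was to make the dynamics accessible to operator theory. The most basic question about such an operator is whether it can be reduced at all, i.e., whether it has a nontrivial closed invariant subspace. An operator without such a subspace is called \emph{transitive}.

This question is older than the general framework. In the 1950s Bishop proposed the operators $f(t)\mapsto tf(\{t+\alpha\})$, with $\alpha$ irrational, as candidates for transitive operators. On the spaces $\Lp^p[0,1)$ they are not transitive. Davie \cite{Da} proved this for almost every $\alpha$. Recently Gallardo-Guti\'errez and Monsalve-L\'opez \cite{GM} (for $p=2$) and Tcaciuc \cite{Tc} (for $1\le p<\infty$) proved it for all $\alpha$. Their theorem yields even hyperinvariant subspaces, for every bounded scalar weight with integrable logarithm over an ergodic system on a nonatomic standard probability space. Lattice homomorphisms on spaces with an unconditional basis have invariant subspaces as well \cite{GGT}.

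In the negative direction, Kitover and Wickstead \cite{KW} found lattice homomorphisms without invariant \emph{sublattices}, and a weighted Koopman operator on a Hilbert bundle may lack \emph{hyperinvariant} subspaces \cite{OA,MT}. Transitive operators were constructed by Enflo \cite{En}, on $c_0$ by Read \cite{Re}, and recently on Hilbert space (see \cite{Cl} and the account in \cite{CCFH}). These three constructions do not involve an underlying dynamical system.

In this article we settle the question for both classes of modules from \cite{KS}, over an arbitrary minimal or ergodic system. In the topological case even the operator can be prescribed. A weighted Koopman operator on $\CK$ with a nonnegative weight over a minimal system extends to a transitive operator on an AM-module with fibers of dimension at most one, unless it has an eigenvalue. In particular, Bishop's operators are transitive for suitable weighted supremum norms. In the measurable case every ergodic system carries an invertible cocycle with fiber $c_0$ whose weighted Koopman operator is transitive. The theorem of \cite{GM,Tc} therefore does not extend to Banach bundles.

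Section 2 contains two tools: a lemma on orbit segments along which the weight is large, and a uniqueness result for convolution equations. In Section 3 we construct the norm (see Proposition \ref{construction}) and obtain the first main result (see Theorem \ref{main}) and its application to Bishop's operators (see Corollary \ref{bishop}). In Section 4 we combine the same construction with a category argument and obtain the second main result (see Theorem \ref{main2}). We do not decide the case of scalar weights with nonintegrable logarithm on $\Lp^p$, which is left open in \cite{Tc}.

Some ideas of the proof have precedents. Building a norm step by step around a given operator goes back to Enflo and Read. Our spaces are preduals of $\ell^1$ in which distant point evaluations converge to fractions of earlier ones, as in the shift invariant preduals of Daws, Haydon, Schlumprecht and White \cite{DHSW}. Intertwiners between weighted shifts, combined with a uniqueness theorem for convolutions, are used in \cite{OA,MT}. Here such intertwiners arise as limits of multiples of powers of the operator itself, and they take their values in the bidual.

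Vector spaces are real or complex, except in Section 4, where they are complex. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\section{Weighted Koopman operators over minimal systems}

Throughout, $\varphi$ is a minimal homeomorphism of an infinite compact metric space $(K,d)$, and $a\in\CK$ is nonnegative. We consider
\[
Tf:=a\cdot(f\circ\varphi)\qquad\text{for }f\in\CK.
\]
In the terminology of \cite{KS} this is a weighted Koopman operator on the trivial line bundle over $\varphi^{-1}$. We fix a monoid $S\in\{\N_0,\Z\}$, where $S=\Z$ is allowed only if $a$ has no zeros.

For $l\in\N_0$ put $a_l:=T^l1$, and put $a_{-l}(x):=1/a_l(\varphi^{-l}x)$ whenever this is defined. Then $T^lf=a_l\cdot(f\circ\varphi^l)$ for $l\in S$, and $a_{l+n}(x)=a_l(x)a_n(\varphi^lx)$. With $\|a_l\|$ denoting the supremum norm, let
\[
r_+:=\lim_{l\to\infty}\|a_l\|^{1/l}\qquad\text{and, if }S=\Z,\qquad r_-:=\lim_{l\to\infty}\|a_{-l}\|^{1/l}.
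\]
Note that $r_+r_-\ge1$. We write $r(k):=r_+^k$ and $r(-k):=r_-^k$ for $k\in\N$. Statements involving $r_-$ or $T^{-1}$ are to be ignored if $S=\N_0$.

\subsection{Growth of the weight}

\begin{lemma}\label{eigen}
The following assertions are equivalent.
\begin{enumerate}[(a)]
\item $T$ has no eigenvalue.
\item The zero set of $a$ has empty interior, and there are no $\lambda>0$ and strictly positive $u\in\CK$ with $a\cdot(u\circ\varphi)=\lambda u$.
\end{enumerate}
If they hold, then $V(\rho):=\max_{n\in\N_0}\|a_n\|\rho^{-n}$ satisfies $\lim_{\rho\downarrow r_+}\rho^MV(\rho)=\infty$ for every $M\in\N$.
\end{lemma}

\begin{proof}
The operator $T$ is injective if and only if the zero set of $a$ has empty interior. If $Tf=\lambda f$ with $\lambda\ne0$ and $f\ne0$, then $T|f|=|\lambda||f|$. The zero set of $f$ is then invariant under $\varphi^{-1}$, hence empty. This proves the equivalence.

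Assume (a). If $r_+=0$, then $a_{M+1}\ne0$ and $\rho^MV(\rho)\ge\|a_{M+1}\|/\rho$. If $r_+>0$, we rescale so that $r_+=1$ and have to show that $C:=\sup_{n\in\N_0}\|a_n\|$ is infinite. Suppose it is finite and choose $z_n\in K$ with $a_n(z_n)\ge1$. Then $a_l(z_n)\ge1/C$ for $0\le l\le n$, so a cluster point $z$ satisfies $1/C\le a_l(z)\le C$ for all $l\in\N_0$. Thus $a\ge C^{-2}$ on the forward orbit of $z$, and hence on $K$.

The theorem of Gottschalk and Hedlund \cite[Theorem 14.11]{GH} states that a continuous real function whose Birkhoff sums are bounded at one point of a minimal system has the form $g-g\circ\varphi$ with $g$ continuous. Applied to $\log a$ it gives $Te^g=e^g$, a contradiction.
\end{proof}

\begin{example}\label{weights}
Let $\varphi$ be an irrational rotation of the circle. For every $n$ there is a real continuous function of norm one and mean zero which equals $1$ at $n$ consecutive points of an orbit. By the uniform boundedness principle some real continuous $f$ of mean zero has unbounded Birkhoff sums. For $a=e^{\varepsilon f}$ with $\varepsilon>0$ the operator $T$ then has no eigenvalue, by Lemma \ref{eigen}.
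\end{example}

\begin{definition}
A set $\Sigma\subset\Z$ is \emph{large} if for every nonempty open $U\subset K$ there is $M\in\N$ with the following property. For every $z\in K$, every set of $M$ consecutive integers contains some $k\in\Sigma$ with $\varphi^kz\in U$.
\end{definition}

By minimality, $\Z$ is large. Other large sets are needed only in Section 4. The next proof uses a maximizing orbit segment, a standard device in the spectral theory of weighted composition operators (cf.\ \cite{CL}).

\begin{lemma}\label{return}
Assume that $T$ has no eigenvalue. Let $U_0,\dots,U_m\subset K$ be open and nonempty, let $i,y\in\{0,\dots,m\}$ be distinct, let $\Sigma$ be large, $0<\varepsilon\le1$ and $R\in\N$. Then there are $k\in\Sigma$ with $k>R$ and points $x_j\in U_j$ such that $\varphi^kx_i=x_y$ and $D:=a_k(x_i)$ satisfies
\[
D>r(k)/\varepsilon\qquad\text{and}\qquad a_{qk}(x_j)\le\varepsilon D^q\quad\text{for all }q\in\N\text{ and }j\ne i.
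\]
If $S=\Z$, the same holds with $k<-R$ in place of $k>R$.
\end{lemma}

\begin{proof}
The claim is invariant under rescaling of $a$, so let $a\le1/2$. Choose $M$ as in the definition of a large set, for all $U_j$ at once. By Lemma \ref{eigen} there is $\rho\in(r_+,1)$ such that $V:=V(\rho)$ satisfies $V\rho^{3M+R}>1/\varepsilon$. Pick $n$ and $x$ with $a_n(x)=V\rho^n$. Since $V\rho^n\le1$, we have $n>3M+R$. By maximality, $z:=\varphi^nx$ satisfies $a_l(z)\le\rho^l$ for all $l\in\N_0$.

Choose $x_i:=\varphi^{b_i}x\in U_i$ and $x_j:=\varphi^{-b_j}z\in U_j$ for $j\ne i$, with $0\le b_j<M$ for all $j$. We can do this in such a way that $k:=n-b_i-b_y$ lies in $\Sigma$. Then $k>M+R$, $\varphi^kx_i=x_y$, and
\[
D\ge a_n(x)\ge V\rho^{k+2M}>\rho^{k-M}/\varepsilon\ge\rho^k/\varepsilon .
\]
For $j\ne i$ we obtain
\[
a_{qk}(x_j)\le a_{qk-b_j}(z)\le\rho^{k-M}\rho^{(q-1)k}\le\varepsilon D^q.
\]
For the last assertion apply this to $T^{-1}$ and $-\Sigma$.
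\end{proof}

\begin{definition}
A point $x\in K$ is \emph{regular} if $a$ has no zero on its orbit and $\inf_{k\in\N}r_+^k\,a_{-k}(x)=0$.
\end{definition}

If $T$ has no eigenvalue, then the regular points form a residual set. Indeed, the zero set of $a$ is nowhere dense, and for every $\varepsilon>0$ the open set $\bigcup_{k\in\N}\{x\mid a_k(\varphi^{-k}x)>r_+^k/\varepsilon\}$ is dense by Lemma \ref{return}.

\subsection{Convolution equations}

\begin{definition}
For $\rho_\pm>r_\pm$ define $N_\rho(l):=\rho_+^l$ and $N_\rho(-l):=\rho_-^l$ for $l\in\N_0$. A sequence $W\colon S\to(0,\infty)$ is \emph{dominant} if it is bounded below by a positive multiple of some $N_\rho$.
\end{definition}

Each $N_\rho$ is submultiplicative on $S$, and a dominant sequence $W$ satisfies $\sum_{l\in S}\|a_l\|/W(l)<\infty$.

\begin{lemma}\label{convolution}
Let $W$ be dominant, $x$ regular, $\kappa>0$ and $n\in\N$. Then there is an integer $c\ge n$ with the following property. If $\gamma\colon S\to\C$ and $F\colon\Z\to\C$ satisfy $|\gamma(l)|\le1/W(l)$ and $|F(l)|\le\kappa a_l(x)$ for all $l$, and
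\[
\max_{|l|\le n}|\gamma(l)|\ge\frac1n,\qquad\max_{|l|\le n}|F(l)|\ge\frac1n,
\]
then $\bigl|\sum_{l\in S}\gamma(l)F(l+s)\bigr|>1/c$ for some $s\in\Z$ with $|s|\le c$.
\end{lemma}

\begin{proof}
The pairs $(\gamma,F)$ in question form a compact set for pointwise convergence. The sums are continuous on this set, since
\begin{equation}\label{Fbound}
|F(l+s)|\le\kappa a_s(x)\|a_l\|\qquad\text{for }l\in S,\ s\in\Z.
\end{equation}
If there is no such $c$, we therefore find $\gamma\ne0$ and $F\ne0$ for which all the sums vanish.

Let $\Delta:=\{|z|\le r_+\}$ if $S=\N_0$, and $\Delta:=\{1/r_-\le|z|\le r_+\}$ if $S=\Z$. The function $G(z):=\sum_{l}\gamma(l)z^l$ is nonzero and holomorphic on an open disc or annulus containing $\Delta$. Write $G=PG_1$, where $P$ is a polynomial with all its zeros in $\Delta$ and $G_1$ has no zero in $\Delta$. The Laurent coefficients $\beta\colon S\to\C$ of $1/G_1$ satisfy $\sum_l|\beta(l)|\|a_l\|<\infty$, and $\beta*\gamma$ is the coefficient sequence of $P$. By \eqref{Fbound} we may rearrange the double series and obtain $P(\sigma)F=0$, where $(\sigma F)(s):=F(s+1)$.

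Apply the linear factors of $P(\sigma)$ to $F$ one at a time. The last nonzero sequence $F_1$ obtained in this way satisfies $\sigma F_1=\lambda F_1$ for some $\lambda\in\Delta$. Hence $\lambda\ne0$ and $F_1(s)=F_1(0)\lambda^s$ with $F_1(0)\ne0$. Moreover, $|F_1(s)|\le\kappa'a_s(x)$ for some $\kappa'>0$ by \eqref{Fbound}. This gives $r_+^ka_{-k}(x)\ge|F_1(0)|/\kappa'$ for all $k\in\N$, contradicting the regularity of $x$.
\end{proof}

\section{AM-modules}

\subsection{Weighted completions}

\begin{definition}
Let $v\colon K\to[0,\infty)$ be upper semicontinuous with $\{v>0\}$ dense in $K$. We write $\Gamma_v$ for the completion of $\CK$ with respect to the norm $\|f\|_v:=\sup_{x\in K}v(x)|f(x)|$.
\end{definition}

The space $\Gamma_v$ is an AM-space and an AM-module over $\CK$. It is thus the space of sections of a Banach bundle (see Section 4.1 of \cite{KS}). The fiber at $x$ is one-dimensional if $v(x)>0$ and zero otherwise. If $T$ is bounded for $\|\cdot\|_v$, then its extension is a lattice homomorphism and a weighted Koopman operator on this bundle. Here is our first main result.

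\begin{theorem}\label{main}
Let $\varphi$ be a minimal homeomorphism of an infinite compact metric space $K$, let $0\le a\in\CK$, and let $Tf=a\cdot(f\circ\varphi)$. The following assertions are equivalent.
\begin{enumerate}[(a)]
\item $T$ has no eigenvalue on $\CK$.
\item For some $v$, the operator $T$ extends to a bounded operator on $\Gamma_v$ without nontrivial closed invariant subspaces.
\end{enumerate}
If they hold, then $v$ can be chosen with all of the following properties.
\begin{enumerate}[(i)]
\item The set $\{v>0\}$ is countable and disjoint from a prescribed meager set.
\item $\Gamma_v$ is isomorphic to $c_0$ as a Banach space.
\item The spectral radius of $T$ on $\Gamma_v$ is at most $r_+$.
\item If $a$ has no zeros, then $T$ is invertible on $\Gamma_v$ and $T^{-1}$ is also transitive.
\end{enumerate}
\end{theorem}

\subsection{Construction of the norm}

Let $I:=\N_0\times S$. Given points $x_j\in K$ and sequences $W_j\colon S\to(0,\infty)$ for $j\in\N_0$, we put
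\[
\|f\|_W:=\sup_{(j,l)\in I}\frac{|(T^lf)(x_j)|}{W_j(l)}\qquad\text{for }f\in\CK.
\]
When this is a norm, we denote the completion by $\Gamma$. Evaluation at $x_j$ extends to $\Gamma$ and is still written $h\mapsto h(x_j)$.

The orbits of the points $x_j$ will form a tree, in which every $y\ge1$ has a predecessor $t(y)<y$. Suitable multiples of powers of $T$ carry the values of a function on orbit $y$ to orbit $t(y)$ and suppress all other orbits. In this way an invariant subspace leads to a convolution equation. The weights are chosen so that Lemma \ref{convolution} excludes this equation.

\begin{proposition}\label{construction}
Assume that $T$ has no eigenvalue. Let $A\subset K$ be meager, let $\mathcal S$ be a nonempty countable family of large sets, and let $\rho_\pm>r_\pm$. Let $t\colon\N\to\N_0$ satisfy $t(y)<y$ and take every value infinitely often. Then there are points $x_j$ whose orbits avoid $A$, sequences $W_j$, and numbers $c_y\in\N$ and $e_y,C_y,M_y>0$ for $y\in\N$, with the following properties.
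\begin{enumerate}[(i)]
\item $\|\cdot\|_W$ is a norm bounded by a multiple of the supremum norm, and $T^{\pm1}$ extends to $\Gamma$ with norm at most $\rho_\pm$. Moreover, $W_y\le M_yW_{t(y)}$.
\item Every bounded functional on $\Gamma$ has the form
\[
h\mapsto\sum_{(j,l)\in I}\gamma_j(l)(T^lh)(x_j)\quad\text{with}\quad\sum_{(j,l)\in I}|\gamma_j(l)|W_j(l)<\infty.
\]
If only $\gamma=0$ represents the zero functional, then $\Gamma$ is isomorphic to $c_0$.
\item For every $y\in\N$ there is a set of pairs $(k,D)$ with $k\in S$ and $0<D\le\|a_k\|$, the \emph{returns} of $y$, such that $\|T^k\|_{\mathcal L(\Gamma)}\le C_yD$ and
\[
\lim_{|k|\to\infty}D^{-1}(T^kh)(x_j)=\begin{cases}h(x_y)&\text{if }j=t(y),\\0&\text{otherwise,}\end{cases}
\qquad\text{for all }h\in\Gamma.
\]
Every $\Sigma\in\mathcal S$ contains infinitely many positive such $k$ and, if $S=\Z$, infinitely many negative ones.
\item The functionals $h\mapsto e_y^{-1}(T^{c_y}h)(x_y)$ have norm at most $3$ and converge pointwise to $h\mapsto h(x_0)$ as $y\to\infty$.
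\item Let $y\in\N$, and let $\gamma,H\colon S\to\C$ satisfy $\sum_l|\gamma(l)|W_{t(y)}(l)\le1$, $|H|\le W_y$,
\[
\max_{|l|\le y}|\gamma(l)|\ge\frac1y\qquad\text{and}\qquad\max_{|l|\le y}|H(c_y+l)|>\frac{e_y}y.
\]
Then $\sum_{l\in S}\gamma(l)H(l+s)\ne0$ for some $s\in\N_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Setting up the recursion.}
A \emph{bound} is a pair $(k,L)\in S\times(0,\infty)$. A sequence $V\colon\Z\to(0,\infty]$ \emph{obeys} it if $V(l+k)\le LV(l)$ for all $l\in\Z$. This property passes to translates, positive multiples, maxima and positive infima. Sequences on $S$ are extended to $\Z$ by the value $\infty$.

We proceed in steps $\nu=0,1,2,\dots$. After step $\nu$ we have the following data, where $m:=\lceil\nu/2\rceil$: provisional points $x_0,\dots,x_m$, provisional sequences $W_0,\dots,W_m$, an integer $R_\nu>\nu$, a finite list of bounds, and finitely many \emph{recorded} strict inequalities between continuous functions of $(x_0,\dots,x_m)$. For $\omega=(j,l)\in I$ with $j\le m$ put
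\[
\pi(\omega):=\varphi^lx_j,\qquad w(\omega):=\frac{a_l(x_j)}{W_j(l)},
\]
and let $I_\nu:=\{(j,l)\in I\mid j\le m,\ |l|\le R_\nu\}$. We maintain three conditions.
\begin{enumerate}[(A)]
\item The $W_j$ are dominant and obey all listed bounds, and all quotients $W_j/W_{j'}$ are bounded on $S$.
\item For $1\le y\le m$ we have $W_y(l)\le\delta_yW_{t(y)}(l)$ whenever $|l|>B_y$. The numbers $\delta_y\in(0,1]$ and $B_y\le R_\nu$ are fixed when the index $y$ is introduced.
\item We have $w<2^{-\nu-1}$ outside $I_\nu$, and all recorded inequalities hold.
\end{enumerate}
Later steps may decrease the $W_j$, but never change their values on $I_\nu$. By (B) we thus have $W_y\le M_yW_{t(y)}$ with a constant $M_y$ that does not depend on the step.

In step $0$ take any $x_0$, put $W_0:=N_\rho$, list the bounds $(\pm1,\rho_\pm)$, and choose $R_0$ so large that (C) holds. Note that $W_0(0)=1$.

Now let $\nu\ge1$. For fixed dominant $W_j$, the family $w$ vanishes at infinity and depends continuously on the points in the supremum norm. Hence there are open neighborhoods $U_j$ of the current points $x_j$ within which they can be moved without violating (C) for step $\nu-1$. We shall carry out step $\nu$ so that every $\omega\notin I_{\nu-1}$ satisfies
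\begin{equation}\label{good}
w(\omega)<2^{-\nu},\quad\text{or}\quad\pi(\omega')=\pi(\omega)\text{ and }w(\omega')\ge3w(\omega)\text{ for some }\omega'\in I_{\nu-1}.
\end{equation}
Each step ends by choosing $R_\nu>R_{\nu-1}$ so large that (C) holds. For each $\omega\in I_\nu\setminus I_{\nu-1}$ we then record $w(\omega)<2^{-\nu}$ if this is true. Otherwise we call $\omega'$ the \emph{parent} of $\omega$ and record
\begin{equation}\label{parent}
d(\pi(\omega),\pi(\omega'))<2^{-\nu}\qquad\text{and}\qquad w(\omega')>2w(\omega).
\end{equation}

\emph{Step $\nu=2y-1$: adding an orbit.}
Fix once and for all an increasing sequence of closed nowhere dense sets $A_\nu$ covering $\bigcup_{l\in\Z}\varphi^lA$. Move each $x_j$ within $U_j$ to a regular point outside $A_\nu$, and record a positive lower bound for its distance to $A_\nu$. Put $i:=t(y)$ and
\[
\Psi(l):=\kappa\inf_{n\in S}a_{l-n}(x_0)W_0(n)\qquad\text{for }l\in\Z.
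\]
We have $a_l(x_0)\le a_{l-n}(x_0)\|a_n\|$ and $\inf_nW_0(n)/\|a_n\|>0$. For large $\kappa$ we therefore obtain
\begin{equation}\label{Psi}
2^{\nu+1}a_l(x_0)\le\Psi(l)\le\kappa a_l(x_0).
\end{equation}
As an infimum of multiples of translates of $W_0$, the sequence $\Psi$ obeys all listed bounds.

Let $c=c_y\ge y$ be given by Lemma \ref{convolution} for $W_i$, $x_0$, $\kappa$ and $n=y$. Put $x_y:=\varphi^{-c}x_0$ and $e=e_y:=a_c(x_y)>0$. Choose $\delta=\delta_y\in(0,1]$ with
\begin{equation}\label{delta}
\delta\max(1,\rho_+)^{2c}\le e/c\qquad\text{and}\qquad\delta W_i(l)\le e/y\quad\text{for }l\in S,\ |l|\le c+y,
\end{equation}
and define
\begin{equation}\label{Wy}
W_y(l):=\max\bigl\{e\min\{3W_0(l-c),\Psi(l-c)\},\ \delta W_i(l)\bigr\}.
\end{equation}
This sequence obeys all listed bounds. Since $a_l(x_y)=e\,a_{l-c}(x_0)$, we have $e\Psi(l-c)\le\kappa\|a_l\|$ for $l\in S$. As $W_i$ is dominant, there is $B_y$ with $W_y(l)=\delta W_i(l)$ for $|l|>B_y$. This gives (A) and (B).

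By \eqref{Psi} and \eqref{Wy},
\[
w(y,l)\le\max\{w(0,l-c)/3,\ 2^{-\nu-1}\},
\]
where the first entry is zero if $l-c\notin S$. If $w(y,l)\ge2^{-\nu}$, then $(0,l-c)\in I_{\nu-1}$ by (C). Since $\pi(y,l)=\pi(0,l-c)$, this proves \eqref{good}. We record
\begin{equation}\label{source}
d(\varphi^cx_y,x_0)<2^{-\nu}\qquad\text{and}\qquad|a_c(x_y)/e-1|<2^{-\nu},
\end{equation}
and require $R_\nu\ge B_y+2c$.

\emph{Step $\nu=2m$: adding a return.}
This step treats an index $y\in\{1,\dots,m\}$, a set $\Sigma\in\mathcal S$ and a sign, which is $+$ if $S=\N_0$. We arrange that each such triple is treated infinitely often.

Put $i:=t(y)$ and $P:=\{i,t(i),t(t(i)),\dots,0\}$. Define $\beta_j$ for $j\in P$ by $\beta_i:=3$ and $\beta_{t(j)}:=\beta_j/\delta_j$. There is $C_y\ge1$ with $\beta_jW_y\le C_yW_j$ for $j\in P$. It can be expressed through the constants $\delta_j$ and $M_j$, so \emph{it does not depend on the step}. For the remaining $j\le m$, in increasing order, use (A) to choose $\beta_j>0$ with $\beta_j\le\delta_j\beta_{t(j)}$ and $\beta_jW_y\le W_j$. Altogether,
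\begin{equation}\label{beta}
\beta_jW_y\le C_yW_j\quad(0\le j\le m),\qquad\beta_j\le\delta_j\beta_{t(j)}\quad(1\le j\le m).
\end{equation}
Let $\Theta:=\sup_{n\in S}\|a_n\|/W_y(n)$, and choose $0<\varepsilon<2^{-\nu}$ with $\varepsilon\Theta<2^{-\nu}\min_j\beta_j$. Lemma \ref{return} yields new points $x_j\in U_j$, a number $k\in\Sigma$ of the given sign with $|k|$ as large as we wish, and $D=a_k(x_i)$. Define
\[
\widetilde W(l):=\inf_{q\in\N}C_y^{q-1}D^qW_y(l-qk),\qquad W_j':=\min\{W_j,\ \beta_j\widetilde W\}.
\]
We check that the $W_j'$ may replace the $W_j$.

Since $D>r(k)$, there are $\eta>0$ and $\rho'_\pm>r_\pm$ with $W_y\ge\eta N_{\rho'}$ and $N_{\rho'}(k)\le D$. Submultiplicativity gives $\widetilde W\ge\eta N_{\rho'}$ on $S$. So the $W_j'$ are dominant. They obey the old bounds and have bounded quotients, and (B) persists by \eqref{beta}. Moreover,
\[
\widetilde W(l+k)=\min\{DW_y(l),\ C_yD\widetilde W(l)\}.
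\]
Together with \eqref{beta} this shows that every $W_j'$ obeys the bound $(k,C_yD)$, which we add to the list.

Next, $W_j'=W_j$ on $I_{\nu-1}$ if $|k|$ is large. For $S=\N_0$ this is clear, because $\widetilde W(l)=\infty$ for $l<k$. For $S=\Z$, fix $\eta$ and $\rho''$ with $W_y\ge\eta N_{\rho''}$ before choosing $k$. Then
\[
D^qW_y(l-qk)\ge\eta\,\bigl(r(k)N_{\rho''}(-k)\bigr)^q/N_{\rho''}(-l).
\]
Since $r_+\rho''_->1$ and $r_-\rho''_+>1$, the right-hand side tends to infinity as $|k|\to\infty$, uniformly for $q\in\N$ and $|l|\le R_{\nu-1}$.

It remains to prove \eqref{good}. Let $w$ and $w'$ be formed with the new points and with $W_j$ and $W_j'$, respectively. Then $w'(j,l)$ is the supremum of $w(j,l)$ and the numbers
\[
\frac{a_{qk}(x_j)\,a_n(\varphi^{qk}x_j)}{\beta_jC_y^{q-1}D^qW_y(n)},\qquad\text{where }q\in\N\text{ and }n=l-qk\in S.
\]
Unless $(j,q)=(i,1)$, we have $a_{qk}(x_j)\le\varepsilon D^q$. For $j=i$ and $q\ge2$ this follows from $a_{qk}(x_i)=D\,a_{(q-1)k}(x_y)$. The corresponding numbers are thus at most $\varepsilon\Theta/\beta_j<2^{-\nu}$. For $(j,q)=(i,1)$ the number equals $w(y,n)/3$, and $\pi(i,k+n)=\pi(y,n)$.

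Consequently, if $\omega\notin I_{\nu-1}$ and $w'(\omega)\ge2^{-\nu}$, then $\omega=(i,k+n)$ and $w(y,n)=3w'(\omega)$. By (C) we have $(y,n)\in I_{\nu-1}$, and \eqref{good} follows. We declare $(k,D)$ a return of $y$, where we may assume $|k|>\nu$, and record
\begin{equation}\label{ret}
d(\varphi^kx_i,x_y)<2^{-\nu},\quad\Bigl|\frac{a_k(x_i)}D-1\Bigr|<2^{-\nu},\quad\frac{a_k(x_j)}D<2^{-\nu}\quad(j\le m,\ j\ne i).
\end{equation}

\emph{Passing to the limit.}
Each value $W_j(l)$ is eventually constant. Along a subsequence of the steps, each of the provisional points converges. From now on $W_j$ and $x_j$ denote the limits. The $W_j$ satisfy (B) and obey all listed bounds, and all recorded inequalities hold in their nonstrict form. In particular, the orbits of the $x_j$ avoid $A$.

By \eqref{parent} and induction on $\nu$, the family $w$ is bounded, and we have $\|f\|_W=\sup_\omega w(\omega)|f(\pi(\omega))|$. Applying \eqref{ret} to $y=1$ shows that $a_l(x_0)>0$ for all $l\in\N_0$. Hence $\|\cdot\|_W$ is a norm. Each listed bound $(k,L)$ gives $\|T^k\|_{\mathcal L(\Gamma)}\le L$. This proves (i) and the norm estimate in (iii).

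The limits in (iii) and (iv) hold for $h\in\CK$ by \eqref{ret} and \eqref{source}. They extend to $\Gamma$ because the functionals are uniformly bounded. For (iv), note that $W_y(c_y)\le3e_y$ by \eqref{delta} and \eqref{Wy}.

To prove (ii), define an isometry $J\colon\Gamma\to\ell^\infty(I)$ by $Jh(j,l):=(T^lh)(x_j)/W_j(l)$. For $u\in\ell^\infty(I)$ put
\[
(\Pi u)(\omega):=\frac{w(\omega)}{w(\omega')}\,u(\omega')
\]
if $\omega$ has a parent $\omega'$ with $w(\omega')>0$, and $(\Pi u)(\omega):=0$ otherwise. Then $\Pi$ is the adjoint of an operator on $\ell^1(I)$ of norm at most $1/2$.

Let $f\in\CK$ and $\omega\in I_\nu\setminus I_{\nu-1}$. The value of $(\mathrm{id}-\Pi)Jf$ at $\omega$ is either $w(\omega)f(\pi(\omega))$ with $w(\omega)\le2^{-\nu}$, or $w(\omega)\bigl(f(\pi(\omega))-f(\pi(\omega'))\bigr)$ with $d(\pi(\omega),\pi(\omega'))\le2^{-\nu}$. Thus $(\mathrm{id}-\Pi)J$ is an isomorphic embedding of $\Gamma$ into $c_0(I)$. By the Hahn--Banach theorem every functional on $\Gamma$ is given by pairing $Jh$ with an element of $\ell^1(I)$. If only zero represents the zero functional, then the embedding has dense range and is onto.

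\emph{Proof of (v).}
We use the notation of step $\nu=2y-1$, and write $x^*$ for the regular point that served as $x_0$ in that step. Suppose that all the sums in (v) vanish. Let $H_0(l):=H(l)$ if $l\in S$ and $|H(l)|>\delta W_i(l)$, and $H_0(l):=0$ for all other $l\in\Z$. By (B), $H_0(l)=0$ for $|l|>B_y$. For $|l|\le B_y$ the values $W_i(l)$ and $W_y(l)$ have not changed since step $\nu$, so $|H_0(l)|\le e\Psi(l-c)$ by \eqref{Wy}.

Hence $F(l):=H_0(l+c)/e$ satisfies $|F(l)|\le\kappa a_l(x^*)$, and $\max_{|l|\le y}|F(l)|\ge1/y$ by \eqref{delta}. For $0\le s\le2c$ we obtain
\[
\Bigl|\sum_l\gamma(l)H_0(l+s)\Bigr|=\Bigl|\sum_l\gamma(l)(H-H_0)(l+s)\Bigr|\le\delta\sum_l|\gamma(l)|W_i(l+s)\le\delta\rho_+^s\le\frac ec.
\]
On the left only indices with $|l|\le B_y+2c\le R_\nu$ contribute. For these, $W_i(l)$ still has the value it had in step $\nu$. The sequence $F$ and the truncation of $\gamma$ to $|l|\le R_\nu$ now contradict the choice of $c$ by Lemma \ref{convolution}.
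\end{proof}

\begin{remark}\label{detect}
If $0\ne h\in\Gamma$, then $(T^lh)(x_0)\ne0$ for some $l\in S$. Indeed, if $(T^lh)(x_{t(y)})=0$ for all $l\in S$, then (iii) gives $(T^lh)(x_y)=0$ for all $l\in S$, and we can argue by induction on $y$.
\end{remark}

\subsection{Transitivity}

\begin{proof}[Proof of Theorem \ref{main}]
An eigenvector in $\CK$ spans a nontrivial closed invariant subspace of $\Gamma_v$. So (b) implies (a).

Assume (a). Let $S=\Z$ if $a$ has no zeros and $S=\N_0$ otherwise, and apply Proposition \ref{construction} with any admissible $\mathcal S$ and $\rho_\pm$. Take $h\in\Gamma$ with $0<\|h\|\le1$ and a family $\gamma\ne0$ with $\sum|\gamma_j(l)|W_j(l)\le1$. Let $\Lambda$ be the functional represented by $\gamma$. We claim that $\Lambda(T^kh)\ne0$ for infinitely many positive $k$ and, if $S=\Z$, for infinitely many negative $k$.

Suppose this fails for one of the signs. Choose $i$ with $\gamma_i\ne0$, and let $y$ satisfy $t(y)=i$. For $s\in\N_0$ and all returns $(k,D)$ of $y$ of that sign with $|k|$ large, we have
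\[
0=D^{-1}\Lambda(T^{k+s}h)=\sum_{(j,l)\in I}\gamma_j(l)\,D^{-1}(T^kT^{l+s}h)(x_j).
\]
The terms are bounded by $C_y\|T^sh\|\,|\gamma_j(l)|W_j(l)$. Dominated convergence and Proposition \ref{construction} (iii) yield
\[
\sum_{l\in S}\gamma_i(l)H_y(l+s)=0\quad\text{for all }s\in\N_0,\qquad\text{where }H_y(l):=(T^lh)(x_y).
\]
Clearly $|H_y|\le W_y$. By Remark \ref{detect} there is $l_1\in S$ with $(T^{l_1}h)(x_0)\ne0$. By Proposition \ref{construction} (iv), $H_y(c_y+l_1)/e_y$ converges to this value as $y\to\infty$. For large $y$ with $t(y)=i$ we thus obtain a contradiction to Proposition \ref{construction} (v).

By the claim and the Hahn--Banach theorem, $T$ is transitive, and so is $T^{-1}$ if $S=\Z$. The claim also shows that only $\gamma=0$ represents the zero functional, so $\Gamma$ is isomorphic to $c_0$. Since $\|T^k\|_{\mathcal L(\Gamma)}\le C_1\|a_k\|$ for infinitely many $k\in\N$, the spectral radius on $\Gamma$ is at most $r_+$.

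Finally, let $v$ be the smallest nonnegative upper semicontinuous function with $v(\pi(\omega))\ge w(\omega)$ for all $\omega\in I$. Then $\|\cdot\|_v=\|\cdot\|_W$ on $\CK$. By Proposition \ref{construction} (ii), every functional on $\Gamma$ restricts on $\CK$ to a finite measure carried by $\pi(I)$. If $v(x)>0$, then evaluation at $x$ is such a functional. Hence $\{v>0\}\subset\pi(I)$, which proves (i).
\end{proof}

\begin{corollary}\label{bishop}
For every irrational $\alpha$ there is a bounded function $v\colon[0,1)\to[0,\infty)$, positive exactly on a countable dense set, with the following property. On the closure of the polynomials in the norm $\sup_tv(t)|f(t)|$, Bishop's operator
\[
(Tf)(t)=t\,f(\{t+\alpha\})
\]
is bounded and has no nontrivial closed invariant subspace.
\end{corollary}

\begin{proof}
Consider the intervals $[s,s')\subset[0,1)$ with endpoints in $\Z\alpha+\Z$. The uniformly closed algebra generated by their indicator functions is separable and contains the polynomials. It has the form $\CK$, where $K$ is metrizable and has no isolated points. The points of $K$ are the evaluations at points of $[0,1)$, together with the countably many left limits at the endpoints of these intervals. The rotation induces a homeomorphism of $K$. It is minimal, since finitely many rotations of any such interval cover $[0,1)$.

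The weight $a(t)=t$ has exactly one zero in $K$, so $T$ has no eigenvalue by Lemma \ref{eigen}. Apply Theorem \ref{main}, prescribing that $v$ vanishes at the left limits and at $0$. By the preceding proof the functionals on $\Gamma_v$ are finite atomic measures on $[0,1)$. Such a measure is zero if it annihilates all polynomials, so the polynomials are dense.
\end{proof}

\begin{example}
\begin{enumerate}[(i)]
\item Over an irrational rotation of $\R/\Z$ take $a(t)=\exp(-1/\operatorname{dist}(t,\Z))$. Then $r_+=0$ by unique ergodicity, and the transitive extension of $T$ is quasinilpotent.
\item Let $\cT$ be an invertible weighted Koopman operator on the continuous sections of a normed vector bundle of finite rank over a compact metric space, for instance the push-forward of vector fields by a diffeomorphism. Regard covectors as functionals on sections. For a unit covector $\xi$ write $\xi\circ\cT=a(\xi)\varphi(\xi)$ with $a(\xi)>0$ and a unit covector $\varphi(\xi)$. Suppose that $K$ is a minimal set of $\varphi$ on which $T$ has no eigenvalue. Then $s\mapsto(\xi\mapsto\xi(s))$ intertwines $\cT$ with the transitive operator $T$ on $\Gamma_v$. Its range is nonzero and invariant, hence dense.
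\end{enumerate}
\end{example}

\begin{remark}
The function $v$ in Theorem \ref{main} cannot be continuous. Suppose it is. Since $T$ has dense range, $a$ has no zero in the open set $\{v>0\}$. Boundedness of $T$ gives $v\cdot a\le\|T\|\,v\circ\varphi$, so $\varphi$ maps this set into itself. By minimality $v>0$ everywhere, and $\Gamma_v=\CK$. But by Kre\u{\i}n's theorem the adjoint of a positive operator on $\CK$ has an eigenvector. It is therefore essential that the norm of a Banach bundle need only be upper semicontinuous.
\end{remark}

\section{AL-modules}

Let $\psi$ be an automorphism of a separable probability space $(X,\mu)$, and let $Z$ be a Banach space. A bounded strongly measurable map $\Phi\colon X\to\mathcal L(Z)$ defines dynamics on the trivial bundle with fiber $Z$. Its weighted Koopman operator on $\Lp^p(X;Z)$ is
\[
(\cT h)(x):=\Phi(x)h(\psi x).
\]
For $p=1$ this is a dynamical AL-module as in Section 5.2 of \cite{KS}. The following is our second main result.

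\begin{theorem}\label{main2}
For $1\le p<\infty$ and $\varepsilon>0$ the following assertions are equivalent.
\begin{enumerate}[(a)]
\item $\psi$ is ergodic.
\item There are an AM-space $Z$ isomorphic to $c_0$ and a strongly measurable map $\Phi\colon X\to\mathcal L(Z)$ with invertible values and $\|\Phi(x)^{\pm1}\|\le1+\varepsilon$, such that neither $\cT$ nor $\cT^{-1}$ has a nontrivial closed invariant subspace in $\Lp^p(X;Z)$.
\end{enumerate}
\end{theorem}

The sections supported by an invariant set form a closed invariant subspace, so (b) implies (a). From now on let $\psi$ be ergodic, and put $Uf:=f\circ\psi$. Since $U$ has only countably many eigenvalues, there is an irrational $\alpha$ such that no $e^{2\pi\mathrm in\alpha}$ with $n\ne0$ is an eigenvalue of $U$. Let $\varphi$ be the rotation by $\alpha$ on $K=\R/\Z$. By Example \ref{weights} there is a strictly positive weight $a$ with $r_\pm<1+\varepsilon$ such that $T$ has no eigenvalue.

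For a family $\tau=(u_l,u_l')_l$ of pairs of functions on $X$ we write, whenever the expressions make sense,
\[
\tau_k:=\sum_lu_l\cdot U^ku_l',\qquad[\tau]:=\sup_{|\eta|,|\xi|\le1}\Bigl|\sum_l\int u_l\eta\dm\int u_l'\xi\dm\Bigr|.
\]
Fix a countable set of simple functions which is dense in $\Lp^p(X)$, and hence in $\Lp^1(X)$. Let $\mathcal D$ be the countable set of all finite families $\tau$ formed from it with $[\tau]>0$.

\begin{lemma}\label{large}
For $\tau\in\mathcal D$ the set $\Sigma_\tau:=\{k\in\Z\mid\|\tau_k\|_1\ge[\tau]/2\}$ is large.
\end{lemma}

\begin{proof}
Choose $|\eta|,|\xi|\le1$ such that $b:=\sum_l\int u_l\eta\dm\int u_l'\xi\dm$ satisfies $|b|>[\tau]/2$. The numbers $b_k:=\sum_l\int u_l\eta\cdot U^k(u_l'\xi)\dm$ satisfy $|b_k|\le\|\tau_k\|_1$. For $f\in\CK$ we have
\[
\lim_{M\to\infty}\frac1M\sum_{k=k_0+1}^{k_0+M}f(\varphi^kz)\,b_k=b\int_Kf
\]
uniformly in $z\in K$ and $k_0\in\Z$. For a character $f$ this is the mean ergodic theorem for $e^{2\pi\mathrm in\alpha}U$, and the general case follows by approximation. Likewise, the averages of $f(\varphi^kz)$ converge uniformly to $\int_Kf$.

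Take $f\ge0$ nonzero and supported in a given open set. For large $M$, every such interval contains some $k$ with $f(\varphi^kz)>0$ and $|b_k|>[\tau]/2$.
\end{proof}

Apply Proposition \ref{construction} with $S=\Z$, $\rho_\pm=1+\varepsilon$ and $\mathcal S=\{\Sigma_\tau\mid\tau\in\mathcal D\}$, and put $Z:=\Gamma$. By the proof of Theorem \ref{main}, $Z$ is an AM-space isomorphic to $c_0$, and Proposition \ref{construction} (ii) identifies its dual with a weighted $\ell^1$-space.

For $\theta\in\Lp^\infty(X;\mathrm C(K,\R))$ let $\Phi(x):=e^{\mathrm i\theta(x)}T$, where $e^{\mathrm i\theta(x)}\in\CK$ acts isometrically on $Z$ by multiplication. Then $\|\Phi(x)^{\pm1}\|\le1+\varepsilon$ and
\begin{equation}\label{powers}
(\cT^kh)(x)=\chi_k(x,\cdot)\,T^kh(\psi^kx)\qquad\text{for }k\in\Z.
\end{equation}
Here $\chi_k(x,z):=\exp\bigl(\mathrm i\operatorname{sgn}(k)\sum_{l\in J_k}\theta(\psi^lx)(\varphi^lz)\bigr)$, with $J_k:=\{0,\dots,k-1\}$ for $k\ge0$ and $J_k:=\{k,\dots,-1\}$ for $k<0$.

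\begin{lemma}\label{generic}
There is $\theta$ with the following property. For every $y\in\N$, every $\tau\in\mathcal D$ and each sign, infinitely many returns $(k,D)$ of $y$ of that sign satisfy
\[
\Bigl|\int\chi_k(\cdot,x_{t(y)})\,\tau_k\dm\Bigr|>\frac{[\tau]}3.
\]
\end{lemma}

\begin{proof}
Fix $y$, $\tau$, the sign and $n\in\N$. The set of all $\theta$ for which the inequality holds for some such return with $|k|>n$ is open. By Baire's theorem it suffices to show that it is dense.

Given $\theta$, take such a return with $k\in\Sigma_\tau$ and $|k|$ large. Choose a measurable $\zeta\colon X\to[-\pi,\pi]$ with $e^{\mathrm i\zeta}\chi_k(\cdot,x_{t(y)})\tau_k=|\tau_k|$. For $l\in J_k$ choose disjointly supported continuous functions $f_l\colon K\to[0,1]$ with $f_l(\varphi^lx_{t(y)})=1$. Add $k^{-1}\sum_{l\in J_k}\zeta(\psi^{-l}x)f_l$ to $\theta(x)$. This changes $\theta$ by at most $\pi/|k|$ in norm and multiplies $\chi_k(\cdot,x_{t(y)})$ by $e^{\mathrm i\zeta}$. The integral becomes $\|\tau_k\|_1\ge[\tau]/2$.
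\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\theta$ from Lemma \ref{generic}. Let $T$ act pointwise on $\Lp^p(X;Z)$, and put $(E_jh)(x):=h(x)(x_j)$. By \eqref{powers},
\begin{equation}\label{Ej}
E_j\cT^kh=\chi_k(\cdot,x_j)\,U^k(E_jT^kh).
\end{equation}
Suppose that $\cT$ or $\cT^{-1}$ has a nontrivial closed invariant subspace. Then there are $h\ne0$, a functional $\Lambda\ne0$ and a sign such that $\Lambda(\cT^kh)=0$ for all $k$ of that sign.

Since $Z'$ is separable, the dual of $\Lp^p(X;Z)$ is $\Lp^{p'}(X;Z')$, where $p'$ is the conjugate exponent (see Section IV.1 of \cite{DU}). Hence there are functions $g_{j,l}$ with $G:=\sum_{j,l}|g_{j,l}|\in\Lp^{p'}(X)$ such that
\[
\Lambda(\tilde h)=\sum_{j,l}\int\frac{g_{j,l}}{W_j(l)}\,E_jT^l\tilde h\dm=\sum_{j,l}\int\gamma_{j,l}\,E_j\cT^l\tilde h\dm
\qquad\text{for }\tilde h\in\Lp^p(X;Z).
\]
The second form comes from \eqref{Ej}, and $|\gamma_{j,l}|=U^l|g_{j,l}|/W_j(l)$. We normalize so that $\|G\|_1\le1$ and $\|h\|_1\le1$.

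For finite $I'\subset I$ put $G_{I'}:=\sum_{(j,l)\notin I'}|g_{j,l}|$. Approximating $\|h(\cdot)\|$ in $\Lp^p(X)$ by bounded functions shows that
\begin{equation}\label{tail}
\sup_{k\in\Z}\int G_{I'}(x)\,\|h(\psi^kx)\|\dm(x)\longrightarrow0\qquad\text{as }I'\uparrow I.
\end{equation}

Choose $(i,l_0)$ with $\gamma_{i,l_0}\ne0$, and let $t(y)=i$. Consider the family $\vartheta:=(\gamma_{i,l},E_y\cT^lh)_{l\in\Z}$. We claim that, along the returns $(k,D)$ of $y$,
\begin{equation}\label{asym}
D^{-1}\Lambda(\cT^kh)-\int\chi_k(\cdot,x_i)\,\vartheta_k\dm\longrightarrow0.
\end{equation}
In the two series, the terms outside $I'$ contribute at most $C_y$ and $M_y$ times the supremum in \eqref{tail}, respectively. For fixed $(j,l)$ we have
\[
D^{-1}E_j\cT^{k+l}h=\chi_k(\cdot,x_j)\,U^k\bigl(D^{-1}E_jT^k\cT^lh\bigr).
\]
By Proposition \ref{construction} (iii) and dominated convergence, the function in parentheses converges in $\Lp^p(X)$ to $E_y\cT^lh$ if $j=i$, and to zero otherwise. This proves \eqref{asym}.

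Next we show that $[\vartheta]=0$. The series defining $\vartheta_k$ converges in $\Lp^1(X)$ uniformly in $k$ by \eqref{tail}. Moreover, $\sum_l\|\gamma_{i,l}\|_1\|E_y\cT^lh\|_1\le M_y$. Suppose that $[\vartheta]>0$. Truncate $\vartheta$, approximate its second entries in $\Lp^p(X)$ by our simple functions, and then approximate its first entries in $\Lp^1(X)$. This gives $\tau\in\mathcal D$ with
\[
[\tau]>\tfrac9{10}[\vartheta]\qquad\text{and}\qquad\sup_{k\in\Z}\|\tau_k-\vartheta_k\|_1<\tfrac1{10}[\vartheta].
\]
By Lemma \ref{generic}, the integral in \eqref{asym} has modulus greater than $[\vartheta]/5$ for infinitely many returns of our sign. This contradicts $\Lambda(\cT^kh)=0$.

The same argument applies to $\cT^sh$ for every $s\in\N_0$, since only large $|k|$ were used. Thus, for all $|\eta|,|\xi|\le1$, the sequences
\[
\gamma(l):=\int\gamma_{i,l}\,\eta\dm\qquad\text{and}\qquad H(l):=\int\xi\,E_y\cT^lh\dm
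\]
satisfy $\sum_l\gamma(l)H(l+s)=0$ for all $s\in\N_0$. They also satisfy $\sum_l|\gamma(l)|W_i(l)\le1$ and $|H|\le W_y$.

Fix $\eta$ with $\gamma(l_0)\ne0$. By Remark \ref{detect} and \eqref{Ej} there is $l_1$ with $E_0\cT^{l_1}h\ne0$. For each $y$ choose $\xi$ with $H(c_y+l_1)=\|E_y\cT^{c_y+l_1}h\|_1$. Then \eqref{Ej}, Proposition \ref{construction} (iv) and dominated convergence give
\[
\frac{H(c_y+l_1)}{e_y}=\bigl\|e_y^{-1}E_yT^{c_y}\cT^{l_1}h\bigr\|_1\longrightarrow\|E_0\cT^{l_1}h\|_1>0\qquad\text{as }y\to\infty.
\]
For large $y$ with $t(y)=i$ this contradicts Proposition \ref{construction} (v).
\end{proof}

\begin{remark}
Over a nonatomic standard probability space, the fiber $Z$ in Theorem \ref{main2} cannot be replaced by $\C$, by Theorem 1.1 of \cite{Tc}. Our proof uses that the dual of $Z$ is an $\ell^1$-space, and it gives no information about reflexive fibers.
\end{remark}

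\end{document}
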